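\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amsmath}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\medbreak}
\newcommand{\step}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent}

\title{Short proofs for cycles in dense digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a digraph has no directed cycle of length at most three, and has $\gamma$ nonadjacent pairs of
vertices. Chudnovsky, Seymour and Sullivan proved that it can be made acyclic by deleting at most $\gamma$ edges,
and that $\frac12\gamma$ edges suffice for unions of two cliques and for circular interval digraphs.

We prove all three statements. The first already had a short proof. For the two sharp bounds we give new
proofs, each about a page long and without induction:
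\begin{itemize}
\item for two cliques, we choose a random $4$-cycle of maximum entropy;
\item for circular interval digraphs, we cut the circle at the best place and test that cut against one weight function.
\end{itemize}
\end{abstract}

\section{Introduction}

Digraphs here are finite, without parallel edges, and $uv$ denotes an edge from $u$ to $v$.
A digraph $G$ is {\em $3$-free} if all its directed cycles have length at least four, and {\em acyclic} if it has none.
Two vertices are {\em adjacent} if an edge joins them in either direction, and a {\em clique} is a set of pairwise
adjacent vertices. We write $\gamma(G)$ for the number of unordered pairs of distinct nonadjacent vertices, and $\beta(G)$ for the
least number of edges whose deletion leaves $G$ acyclic. Given a linear order of $V(G)$, an edge $uv$ is {\em forward} if $u<v$
and {\em backward} if $u>v$. In a loopless digraph, deleting the backward edges destroys every directed cycle.

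Chudnovsky, Seymour and Sullivan~\cite{CSS} proved three bounds on $\beta(G)$ in terms of $\gamma(G)$. The first is general.
Its original proof is short, and for completeness we give the same count in the form of the
quicksort argument of Ailon, Charikar and Newman~\cite{ACN}. No new idea is claimed for this one.

\begin{thm}\label{general}
Every $3$-free digraph $G$ satisfies $\beta(G)\le\gamma(G)$.
\end{thm}
\Proof
Order $V(G)$ as follows. Choose a uniformly random {\em pivot}, put its outneighbours after it and all other vertices
before it, and order each of these two sets in the same way. For an induced directed path $P=xyz$, let $A_P$
(respectively $B_P$) be the event that $x$ (respectively $y$) is chosen as the pivot of a set containing $x,y,z$.
Since pivots are uniform, $A_P$ and $B_P$ are equally likely.

An edge $yz$ becomes backward only when its ends are separated by a third vertex $x$, acting as pivot, with $xy\in E(G)$ and
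$xz\notin E(G)$. Then $xyz$ is induced, as $G$ is $3$-free, and $A_{xyz}$ occurs. On the other hand, if $B_{xyz}$ occurs then $y$
is the unique pivot that separates the nonadjacent pair $x,z$; so at most $\gamma(G)$ of the events $B_P$ occur.
Hence the expected number of backward edges is at most $\sum_P\Pr(A_P)=\sum_P\Pr(B_P)\le\gamma(G)$.
This proves \ref{general}.~\bbox

It is conjectured in~\cite{CSS} that $\beta(G)\le\frac12\gamma(G)$, a question motivated by the Caccetta--H\"aggkvist conjecture.
Equality holds for the directed $4$-cycle with its vertices replaced by transitive tournaments of equal size.
Dunkum, Hamburger and P\'or~\cite{DHP} lowered the constant in \ref{general} to $0.88$, and Chen, Karson, Liu and Shen~\cite{CKLS}
to $0.8616$; to our knowledge the conjecture is still open (see~\cite{CHL}).

Everything after the introduction of~\cite{CSS} is devoted to proving the sharp bound for two classes, both of which contain the example above.
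Call $G$ a {\em circular interval digraph} if $V(G)$ has a circular order in which, for every edge $uw$, each vertex
$v$ strictly inside the clockwise arc from $u$ to $w$ satisfies $uv,vw\in E(G)$.

\begin{thm}\label{main}
Let $G$ be a $3$-free digraph. Then $\beta(G)\le\frac12\gamma(G)$ if either
\begin{itemize}
\item two cliques cover $V(G)$, or
\item $G$ is a circular interval digraph.
\end{itemize}
\end{thm}

Our purpose is a simpler proof of \ref{main}; we know of no earlier proof other than the original.
The two cases are \ref{twocliques} and \ref{circular}. The only outside results used are K\"onig's theorem and
basic facts about entropy.

For two cliques we keep the reduction of~\cite{CSS}, by K\"onig's theorem, to counting the diagonals of $4$-cycles.
There the count comes from a variant of the four functions theorem, proved by a double induction with a
perturbation argument. We replace all of that by \ref{diagonals}.
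For circular interval digraphs, the proof in~\cite{CSS} classifies the edge-maximal examples, and then proves a quadratic
inequality for them by induction. We keep the idea of comparing a minimum cut of the circle with the other cuts, but need
neither the classification nor the induction.

The configuration in \ref{diagonals} also occurs in the pruning lemma of OpenAI's proof of the second neighbourhood
conjecture~\cite{OAI}. That lemma is proved with matrix ranks, and in our notation it gives $k\le|C|+|D|$, whereas we need
$2k\le|C|+|D|$. Bourneuf, Charbit, Coulomb and Thomass\'e~\cite{BCCT} have since given a short proof of that conjecture using a
weaker form of the inequality of~\cite{OAI}; we have not compared the details of their argument with ours.

\section{Counting the diagonals of $4$-cycles}

For random variables $x,y,\ldots$ with finitely many values, $H(xy\cdots)$ denotes their joint Shannon entropy. We use the
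following standard facts~\cite{CT}.
\begin{itemize}
\item If $x$ takes at most $n$ values then $H(x)\le\log n$; if each value has probability at most $1/k$ then $H(x)\ge\log k$.
\item (Submodularity.) $H(xyz)\le H(xy)+H(xz)-H(x)$, with equality when $y,z$ are conditionally independent given $x$.
\end{itemize}
The resampling step below is a known device: it underlies the copy lemma of Zhang and Yeung (see~\cite{DFZ}) and Szegedy's
work on Sidorenko's conjecture~\cite{Sz}. Gozlan, Roberto, Samson and Tetali~\cite{GRST} used entropy, with a different coupling,
to prove the four functions theorem itself.

\begin{thm}\label{diagonals}
Let $G$ be a digraph and $M,N\subseteq V(G)$. Let $Q$ be the set of all $(w,x,y,z)$ with $x,y\in M$, $w,z\in N$ and
$wx,xy,yz,zw\in E(G)$, and let
$$C=\{(w,y):(w,x,y,z)\in Q\},\qquad D=\{(z,x):(w,x,y,z)\in Q\}.$$
Suppose that $Q$ has $k$ members whose edges $wx$ are all different and whose edges $yz$ are all different. Then $|C||D|\ge k^2$.
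\end{thm}
\Proof
Assume that $k\ge1$. Call a probability distribution on $Q$ {\em spread} if each value of $(w,x)$, and each value of $(y,z)$, has
probability at most $1/k$. The uniform distribution on the $k$ given members is spread, so by compactness there is a spread
distribution of maximum entropy, say $h$. Let $(w,x,y,z)$ have this distribution.

Keep $w,y$, and draw $x$ and $z$ afresh, independently, from their conditional distributions given $(w,y)$. The triples
$(w,x,y)$ and $(y,z,w)$ keep their distributions, and each of the four edges lies within one of these triples. So the new
quadruple belongs to $Q$, and its distribution is spread. Its entropy is therefore at most $h$; that is,
$$H(wxy)+H(wyz)-H(wy)\le h.$$
Keeping $x,z$ instead gives
$$H(wxz)+H(xyz)-H(xz)\le h.$$
By submodularity,
$$h\le H(wxy)+H(wxz)-H(wx)\qquad\text{and}\qquad h\le H(wyz)+H(xyz)-H(yz).$$
When these four inequalities are added, $h$ and all the triples cancel, leaving the middle inequality in
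$$2\log k\le H(wx)+H(yz)\le H(wy)+H(xz)\le\log|C|+\log|D|.$$
This proves \ref{diagonals}.~\bbox

\section{Unions of two cliques}

Two cliques that cover $V(G)$ may be taken to be disjoint. As in~\cite{CSS}, we only need to delete edges between them.

\begin{thm}\label{twocliques}
Let $G$ be a $3$-free digraph whose vertex set is partitioned into cliques $M,N$. Then $G\setminus F$ is acyclic for some
set $F$ of at most $\frac12\gamma(G)$ edges, each with one end in $M$ and the other in $N$.
\end{thm}
\Proof
Define $Q,C,D$ as in \ref{diagonals}. Form a bipartite graph whose two sides are the edges of $G$ from $N$ to $M$ and the edges
from $M$ to $N$, joining $wx$ to $yz$ when $(w,x,y,z)\in Q$. By K\"onig's theorem, this graph has a matching and a vertex cover $F$
of the same size $k$.

\step{1}{$G\setminus F$ is acyclic.}
Otherwise take a shortest directed cycle of $G\setminus F$. It has length at least four, and it has no chord in $G\setminus F$,
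since a chord would give a shorter directed cycle. As $M,N$ are still cliques of $G\setminus F$, each contains at most two vertices of
the cycle, and these are consecutive. So the cycle is a member $(w,x,y,z)$ of $Q$ with $wx,yz\notin F$, contrary to the choice of $F$.
This proves (1).

\step{2}{$|C|+|D|\le\gamma(G)$.}
A chord of a directed $4$-cycle creates a directed triangle, so $C,D\subseteq N\times M$ consist of nonadjacent pairs.
It remains to see that they are disjoint. If $(v,u)\in C\cap D$, there are $x,y\in M$ with $vx,xu,uy,yv\in E(G)$. Since $G$ is $3$-free,
$x\ne y$, and so these edges form a directed $4$-cycle. But it has a chord, since $x,y\in M$, a contradiction. This proves (2).

\medskip
Applying \ref{diagonals} to the matching, we obtain $2k\le2\sqrt{|C||D|}\le|C|+|D|\le\gamma(G)$. With (1), this proves
\ref{twocliques}.~\bbox

\section{A lemma about rotations}

A {\em rotation} of a linear order is obtained by moving an initial segment to the end. Let $G$ be a $3$-free digraph
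with a linear order of its vertices, and let $\phi:V(G)\to\mathbb R$. Give each unordered pair $\{u,v\}$ of distinct vertices a
{\em score}, namely
$$\begin{cases}
1&\text{if $u,v$ are nonadjacent,}\\
\phi(v)-\phi(u)&\text{if $uv$ is a forward edge,}\\
\phi(v)-\phi(u)-2&\text{if $uv$ is a backward edge.}
\end{cases}$$

\begin{thm}\label{rotation}
Suppose that the order has $m$ backward edges, that no rotation of it has fewer, and that $\phi$ is nonincreasing along the order.
Then the total score of all pairs is at most $\gamma(G)-2m$.
\end{thm}
\Proof
The total is $\gamma(G)-2m+L(\phi)$, where $L(\phi)=\sum_{uv\in E(G)}(\phi(v)-\phi(u))$. For the indicator function $1_S$ of an initial segment $S$,
$L(1_S)$ is the number of edges entering $S$ minus the number leaving $S$. This is the net number of backward edges saved by moving
$S$ to the end, so $L(1_S)\le0$. Now $L$ is linear and vanishes on constants, and $\phi$ is a constant plus a nonnegative
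combination of such functions $1_S$. Hence $L(\phi)\le0$. This proves \ref{rotation}.~\bbox

\section{The circular interval case}

A {\em clockwise order} of a circular interval digraph is a linear order obtained by reading the vertices clockwise
from some starting vertex. The next statement completes the proof of \ref{main}.

\begin{thm}\label{circular}
Every $3$-free circular interval digraph $G$ has a clockwise order with at most $\frac12\gamma(G)$ backward edges.
\end{thm}
\Proof
Take a clockwise order with as few backward edges as possible; we may assume that there is at least one. By \ref{rotation},
it is enough to find a nonincreasing $\phi$ for which the total score is nonnegative.
Let $X$ be the set of tails of backward edges, $Y$ the set of their heads, and $Z=V(G)\setminus(X\cup Y)$.

\step{1}{If $xy$ is a backward edge, then so is $x'y'$ for all $x'\ge x$ and $y'\le y$. Thus $Y$ is an initial segment and $X$ is a final segment.
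Moreover, $X,Y$ are disjoint cliques, all edges within them are forward, and there is no edge from $Y$ to $X$.}
Applying the definition at most twice shows that, on the closed clockwise arc from the tail of an edge to its head, each vertex
has an edge to every subsequent vertex. For a backward edge $xy$, this arc consists of the vertices $\ge x$ followed by the vertices $\le y$.
This gives the first assertion, and shows that any two vertices of $X$, or of $Y$, are joined by a forward edge. Also, every member of $X$ has an edge to the first
vertex of the order, which has an edge to every other member of $Y$. So a vertex in $X\cap Y$, or an edge from $Y$ to $X$, would give a directed cycle of
length at most three. This proves (1).

\medskip
Write $X=\{x_1<\cdots<x_a\}$ and $Y=\{y_1<\cdots<y_b\}$. By (1), the outneighbours of $x_i$ in $Y$ are $y_1,\ldots,y_{h(i)}$, where
$0<h(1)\le\cdots\le h(a)=b$, and $x_i$ is nonadjacent to the rest of $Y$. Put $h(0)=0$, and let $g:[0,a]\to[0,b]$ be the function whose graph is the lower
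boundary of the convex hull of the points $(i,h(i))$, $0\le i\le a$. Then $g$ is convex, piecewise linear and strictly increasing,
and $g(i)\le h(i)$, with equality at its corners $0=i_0<\cdots<i_t=a$. For $1\le r\le t$, let
$$X_r=\{x_i:i_{r-1}<i\le i_r\},\qquad Y_r=\{y_j:h(i_{r-1})<j\le h(i_r)\},$$
and let $p_r=|X_r|$ and $q_r=|Y_r|$. The $r$th piece of $g$ has slope $q_r/p_r$, and these slopes increase with $r$. Hence the function
$$\phi=p_r/q_r\ \text{ on }Y_r,\qquad\phi=0\ \text{ on }Z,\qquad\phi=-q_r/p_r\ \text{ on }X_r$$
is nonincreasing. Note that $\phi(x_i)=g(i-1)-g(i)$ and $\phi(y_j)=g^{-1}(j)-g^{-1}(j-1)$.

\step{2}{The pairs that meet $Z$ have nonnegative total score.}
Pairs within $Z$ score $0$ or $1$. Let $z\in Z$. Every edge at $z$ is forward, so by the circular interval property its neighbours in
$X$ are outneighbours $x_1,\ldots,x_i$, and its neighbours in $Y$ are inneighbours $y_{j+1},\ldots,y_b$, for some $0\le i\le a$ and $0\le j\le b$.
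These two sets of edges have total scores $-g(i)$ and $-(a-g^{-1}(j))$. If $i>0$, then since $G$ is $3$-free, $z$ is nonadjacent to the
$h(i)\ge g(i)$ outneighbours of $x_i$ in $Y$. Likewise, if $j<b$, then $z$ is nonadjacent to the inneighbours of $y_{j+1}$ in $X$. These
include every $x_l$ with $l>g^{-1}(j)$, since then $h(l)\ge g(l)>j$; so there are at least $a-g^{-1}(j)$ of them.
Thus the pairs between $z$ and $X\cup Y$ have nonnegative total score. This proves (2).

\step{3}{The pairs within $X_r\cup Y_r$ have total score at least $\frac12(p_r-q_r)^2$.}
Each edge from $X_r$ to $Y_r$ scores $p_r/q_r+q_r/p_r-2=(p_r-q_r)^2/(p_rq_r)$, and every other pair scores $0$ or $1$.
Since $h\ge g$, the $l$th vertex of $X_r$ has at least $lq_r/p_r$ outneighbours in $Y_r$. Summing over $1\le l\le p_r$,
we find at least $\frac12p_rq_r$ edges from $X_r$ to $Y_r$. This proves (3).

\step{4}{For $r<s$, the pairs between $X_r\cup Y_r$ and $X_s\cup Y_s$ have total score at least $(p_r-q_r)(p_s-q_s)$.}
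All edges from $Y_r$ to $Y_s$, from $X_r$ to $X_s$, and from $X_s$ to $Y_r$ are present, and there are no edges between $X_r$ and $Y_s$.
So the total is
\begin{align*}
&q_rq_s\Big(\frac{p_s}{q_s}-\frac{p_r}{q_r}\Big)+p_rp_s\Big(\frac{q_r}{p_r}-\frac{q_s}{p_s}\Big)
+p_sq_r\Big(\frac{p_r}{q_r}+\frac{q_s}{p_s}-2\Big)+p_rq_s\\
&\qquad=p_rp_s+q_rq_s-p_rq_s\;=\;(p_r-q_r)(p_s-q_s)+p_sq_r.
\end{align*}
This proves (4).

\medskip
Every pair is counted exactly once in (2), (3) and (4). Hence the total score is at least
$$\frac12\sum_r(p_r-q_r)^2+\sum_{r<s}(p_r-q_r)(p_s-q_s)=\frac12(a-b)^2\ge0.$$
By \ref{rotation}, this proves \ref{circular}.~\bbox

\end{document}
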